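\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\LARGE Constructions of stable minimal surfaces\\[2mm] of arbitrary finite topology in Sol$_3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $g\ge0$ and every $n\ge1$ we construct a properly embedded stable minimal surface of genus $g$ with $n$ ends in the Lie group $\Sol$. These surfaces are modelled on planar diagrams of rectangles and are trapped between explicit barriers. We then use the same barriers to show that $\Sol$ contains area-minimizing surfaces of arbitrarily large genus.
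\end{abstract}

\section{Introduction}

This paper determines the finite topological types of properly embedded minimal surfaces in $\Sol$, endowed with its standard metric. Such a surface is orientable, because $\Sol$ is diffeomorphic to $\R^3$, and it is not compact, by the maximum principle. We prove that there is no other restriction, even if the surface is required to be stable.

The answer to this question depends on the ambient geometry. In $\R^3$, the theorems of Collin \cite{Co}, L\'opez and Ros \cite{LR} and Schoen \cite{Sc1} exclude genus zero with three or more ends, and positive genus with two ends. Moreover, the only complete stable examples are planes \cite{FCS}. On the other hand, every open orientable surface occurs in $\mathbb H^3$, by Mart\'in and White \cite{MW}, and in $\mathbb H^2\times\R$, by Coskunuzer \cite{Cos}. Both proofs add thin bridges near the ideal boundary. The space $\Sol$ contains hyperbolic planes, but it shares with $\R^3$ a half-space theorem, due to Daniel, Meeks and Rosenberg \cite{DMR}.

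Several families of examples are known in $\Sol$. Daniel and Mira \cite{DM} listed some entire minimal graphs, among them $x_1=x_2e^{-2x_3}$. Nguyen \cite{Ng} solved the Jenkins--Serrin problem, and Menezes \cite{Me} constructed periodic Scherk surfaces, which have infinite topology. Desmonts \cite{De} found helicoids and a family of embedded annuli, the first examples of finite topology that are not simply connected. Recently Del Prete, Manzano and Santiago \cite{DMS} obtained a large family of entire graphs through a duality with anti-de Sitter space. To our knowledge, the plane and the annulus were the only finite topological types known to occur.

Our method does not use a Weierstrass representation. Over each rectangle of the $(x_1,x_2)$-plane we place an explicit saddle, which is almost minimal when the rectangle is large. Two saddles fit together along the vertical line through a common corner, as in the graph $x_1=x_2e^{-2x_3}$ and in Scherk's surfaces. Two rectangles that cross each other carry disjoint saddles. These are the rules of the \emph{rectangular diagrams} by which Dynnikov and Prasolov \cite{DP} represent surfaces in $\mathbb S^3$, and we borrow this language from them. We show that, under a parity condition, the surface of a sufficiently dilated diagram has a mean convex neighbourhood. We then minimize area in this neighbourhood.

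Section 2 fixes the notation and states the results that we quote. In Section 3 we define the diagrams and show that they realize all finite topological types. The barriers are constructed in Section 4 and the stable surfaces in Section 5. Section 6 deals with area-minimizing surfaces; for these we obtain only a lower bound for the genus.

\begin{theo*}
The space $\Sol$ contains the following connected, properly embedded minimal surfaces:
\begin{enumerate}
\item for all integers $g\ge0$ and $n\ge1$, a stable surface of genus $g$ with $n$ ends;
\item for every integer $g\ge1$, an area-minimizing surface of genus at least $g$.
\end{enumerate}
\end{theo*}

\section{The Lie group Sol$_3$}

We view $\Sol$ as $\R^3$ with the metric
$$ds^2=y^2dx_1^2+y^{-2}dx_2^2+dx_3^2,\qquad y=e^{x_3}.$$
The frame $E_1=y^{-1}\partial_1$, $E_2=y\,\partial_2$, $E_3=\partial_3$ is orthonormal, and the Laplacian is $\Delta=E_1^2+E_2^2+E_3^2$. Translations and reflections in the variables $x_1$ and $x_2$ are isometries, and so is
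$$\iota(x_1,x_2,x_3)=(x_2,x_1,-x_3).$$
We call the $x_3$-direction vertical. Since $dx_1\wedge dx_2$ has norm one, the vertical projection onto the Euclidean $(x_1,x_2)$-plane does not increase area.

For a function $G$ we set
\begin{equation}\label{eqH}
\Hc(G)=|\nabla G|^2\Delta G-\tfrac12\big\langle\nabla G,\nabla|\nabla G|^2\big\rangle=|\nabla G|^3\operatorname{div}\frac{\nabla G}{|\nabla G|}.
\end{equation}

\begin{defin}
A closed domain is \emph{mean convex} if it is locally the intersection of finitely many smooth domains $\{G\le0\}$, with transverse boundaries, such that $\Hc(G)\ge0$ along $\{G=0\}$. A \emph{box} is a product of three compact intervals in the coordinates $x_1,x_2,x_3$.
\end{defin}

The planes $\{x_i=\mathrm{const}\}$ are minimal. Hence boxes are mean convex, and a compact minimal surface lies in every box that contains its boundary.

The complement of a mean convex domain has no bounded component. Indeed, a highest point of the closure of such a component cannot lie on an edge, and on a face it contradicts the maximum principle with horizontal planes. By Alexander's theorem, compact mean convex domains are therefore irreducible. We will use the following two results.

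\begin{theo}[Hass--Scott {\cite[Section 6]{HS}}; see also Meeks--Yau \cite{MY}]\label{thHS}
Let $N$ be a compact irreducible mean convex domain. Let $S\subset N$ be a compact, connected, two-sided, properly embedded surface with non-empty piecewise smooth boundary, such that $\pi_1(S)\to\pi_1(N)$ is injective. Then $S$ is isotopic in $N$, with fixed boundary, to an embedded stable minimal surface.
\end{theo}

\begin{theo}[Schoen \cite{Sc2}]\label{thS}
The second fundamental form of a two-sided stable minimal surface in $\Sol$ is bounded by a universal constant at the points at distance at least $1$ from its boundary.
\end{theo}

\section{Rectangular diagrams}

From now on, an \emph{interval} is a bounded open interval or an open half-line, and a \emph{rectangle} is a product $I\times J$ of two intervals. The \emph{profile} of $I$ is the function $p_I$ defined on $I$ by
$$\frac1{p_I(x)}=\sum_{a\in\partial I}\frac1{|x-a|}.$$
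It is a polynomial of degree at most two, and $p_I<p_{I'}$ on $I$ when $I\subsetneq I'$. If $d$ is the distance to $\partial I$, then
\begin{equation}\label{eqp}
p_I=d-\frac{d^2}{|I|}\in\Big[\frac d2,d\Big],\qquad p_I'^2-2p_Ip_I''=1,\qquad |p_I'|\le1,\qquad p_I''=-\frac2{|I|}.
\end{equation}
On a rectangle $I\times J$ we write $p=p_I(x_1)$ and $q=p_J(x_2)$. The \emph{tile} of this rectangle is the graph $y^2=q/p$.

\begin{defin}
A \emph{diagram} is a finite set $\D$ of rectangles with the following properties.
\begin{enumerate}
\item[(D1)] If two rectangles meet, then they \emph{cross}: they can be labelled $I\times J$ and $I'\times J'$ so that $I\subset I'$ and $J\supset J'$.
\item[(D2)] If a line contains a side of a rectangle, then the corners on this line are odd in number and cut it into intervals, each of which is a side of exactly one rectangle. There are no other sides on the line, and these rectangles lie alternately on its two sides.
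\end{enumerate}
We call these lines the \emph{lines} of $\D$, and the corners its \emph{vertices}. The union of the tiles and of the vertical lines through the vertices is denoted by $\Sigma(\D)$. The diagram is \emph{connected} if $\Sigma(\D)$ is.
\end{defin}

Each line of $\D$ contains exactly two unbounded sides, and each unbounded rectangle has exactly two unbounded sides. We say that such a rectangle \emph{links} the two lines that contain these sides. In this way the lines of $\D$ are arranged in cycles.

\begin{prop}\label{propsurface}
The set $\Sigma(\D)$ is a properly embedded surface of class $C^{1,1}$. Its Euler characteristic is the number of rectangles minus the number of vertices, and its ends correspond to the cycles of lines. There is an exhaustion of $\Sol$ by boxes $B_j$ such that the inclusions $\Sigma(\D)\cap B_j\subset\Sigma(\D)$ are homotopy equivalences.
\end{prop}

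\begin{proof}
By (D2), a vertex is a corner of exactly two rectangles, which are diagonally opposite, and it lies on no other side. It does not lie in a third rectangle, since this one would meet the first two without crossing them. Again by (D2), two rectangles whose closures meet either share a vertex, or cross and have no sides on a common line. Crossing rectangles have disjoint tiles, by the monotonicity of the profiles.

The closure of a tile is its union with the vertical lines through its corners. Let $I\times J$ and $I'\times J'$ share a vertex. Set $P=p_I$ on $I$ and $P=-p_{I'}$ on $I'$, and $Q=p_J$ on $J$ and $Q=-p_{J'}$ on $J'$. These functions are $C^{1,1}$, with derivatives $\pm1$ at the vertex. Near the vertical line through the vertex, $\Sigma(\D)$ is the regular level set
\begin{equation}\label{eqF}
yP(x_1)-Q(x_2)/y=0 .
\end{equation}
Thus $\Sigma(\D)$ is a properly embedded surface.

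Let $B=\{|x_1|,|x_2|\le r,\ |x_3|\le h\}$, with $r$ large and then $h$ large. The part of a tile in $B$ is a disc: it lies over a truncated rectangle from which a thin neighbourhood of each original side has been removed. These discs are glued along one vertical segment for each vertex, in the same pattern as the tiles. The boundary of $\Sigma(\D)\cap B$ runs along each line of $\D$, and it passes from a line to the next one across an unbounded rectangle. The remaining statements follow.
\end{proof}

\begin{defin}
Let $m$ and $l$ be odd. Cut the $x_1$-axis into intervals $I_0,\dots,I_m$ by $m$ points, and the $x_2$-axis into intervals $J_0,\dots,J_l$ by $l$ points, numbered in increasing order. The rectangles $I_i\times J_j$ with $i+j$ odd form a \emph{checkerboard} of type $(m,l)$.
\end{defin}

A checkerboard is a connected diagram with a single cycle of lines. Its Euler characteristic is $(m+1)(l+1)/2-ml$, so its surface has one end and genus $(m-1)(l-1)/4$. To obtain more ends we use the following operation.

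\begin{prop}\label{propneck}
Let $I\times J$ and $I'\times J'$ be rectangles of a diagram, with $I$ and $J'$ bounded, $\overline I\subset I'$ and $\overline{J'}\subset J$. Suppose that no other rectangle meets $I\times J'$. Replace these two rectangles by the four components of their union minus $\overline I\times\overline{J'}$. The result is a diagram with the same number of ends, and its Euler characteristic is smaller by $2$.
\end{prop}

\begin{proof}
Suppose that a third rectangle $I''\times J''$ meets $I\times J$. It crosses $I\times J$ and avoids $I\times J'$. Hence $I''\supset I$, and $J''$ lies in one component of $J\setminus\overline{J'}$. So it crosses one of the two pieces of $I\times J$ and avoids the other. The same holds for $I'\times J'$, which gives (D1).

On each of the four lines that bound $I\times J'$, one side is replaced by three alternating sides. This gives (D2). We have added two rectangles and four vertices, and the links are unchanged.
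\end{proof}

\begin{cor}\label{cortypes}
For all $g\ge0$ and $n\ge1$ there is a connected diagram whose surface has genus $g$ and $n$ ends.
\end{cor}

\begin{proof}
Take checkerboards $\D_1,\dots,\D_n$, where $\D_1$ has type $(2g+1,3)$ and, for $i>1$, $\D_i$ has type $(3,1)$ if $i$ is even and $(1,3)$ if $i$ is odd. Place them so that, in each of the two coordinates, the lines of $\D_i$ come before those of $\D_{i+1}$.

Their union is a diagram. Indeed, let $I\times J\in\D_i$ meet $I'\times J'\in\D_j$, with $i<j$. The intervals $I$ and $J$ are not both unbounded above, and $I'$ and $J'$ are not both unbounded below. There remain two cases. If $I$ is unbounded above and $J'$ is unbounded below, then $I'\subset I$ and $J\subset J'$. The other case is symmetric.

For odd $i<n$, apply Proposition \ref{propneck} to the half-strips $I_m\times J_2$ of $\D_i$ and $I_1\times J_0$ of $\D_{i+1}$. For even $i<n$, apply it to $I_2\times J_1$ of $\D_i$ and $I_0\times J_1$ of $\D_{i+1}$. The intersection of these half-strips meets no other rectangle: for $j\ne i,i+1$, it lies in one of the two quadrants that do not belong to $\D_j$. No half-strip is used twice. The resulting diagram is connected and has $n$ ends. Its Euler characteristic is $(1-2g)+(n-1)-2(n-1)=2-2g-n$.
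\end{proof}

We now fix a connected diagram $\D$ in which distinct parallel lines are at distance at least $1$, and we dilate it by a large factor $R$. We denote by $\Sigma$ the surface of the dilated diagram. It is the image of $\Sigma(\D)$ under $(x_1,x_2,x_3)\mapsto(Rx_1,Rx_2,x_3)$.

The surface $\Sigma$ separates $\Sol$, and we choose a positive side. A rectangle is \emph{positive} if this side lies above its tile, and \emph{negative} otherwise. By \eqref{eqF}, rectangles that share a vertex have opposite signs. For $|t|\le1$, move each line $\{x_1=a\}$ by $t$ towards its positive rectangles, and each line $\{x_2=b\}$ by $t$ towards its negative rectangles. This gives a new diagram, whose surface we denote by $\Sigma_t$.

On each rectangle of the new diagram we set $P=\pm p$ and $Q=\pm q$, according to the sign of the rectangle. Thus $\Sigma_t$ is locally given by \eqref{eqF}, and the left-hand side of \eqref{eqF} is positive on the positive side. A direct calculation gives
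\begin{equation}\label{eqt}
\partial_tP=-\tfrac12(1+P'^2),\qquad \partial_tQ=\tfrac12(1+Q'^2).
\end{equation}

\begin{prop}\label{propN}
The surfaces $\Sigma_t$, $|t|\le1$, are pairwise disjoint, and their union $\Nc$ is closed and homeomorphic to $\Sigma\times[-1,1]$. The projection $\pi:\Nc\to\Sigma$ can be chosen so that, on $\Sigma_t$, it changes $x_1$ and $x_2$ by at most $|t|$, changes $x_3$ by $O(|t|/R)$, and is vertical where $p,q\ge R/3$.
\end{prop}

\begin{proof}
By \eqref{eqt}, the left-hand side of \eqref{eqF} is strictly decreasing in $t$. This proves disjointness on one rectangle and near one vertex. Two crossing rectangles still cross after independent shifts, and rectangles with disjoint closures stay disjoint.

Map each interval onto its shifted interval by a piecewise linear map that is a translation within $R/8$ of each endpoint and is the identity beyond $R/4$. By \eqref{eqp}, this multiplies the profile by a factor $1+O(|t|/R)$, which tends to $1$ at the endpoints. The induced maps between tiles therefore extend continuously to the vertical lines, and they define the required homeomorphism.
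\end{proof}

\section{Construction of the barriers in Sol$_3$}

In this section we prove the following result.

\begin{theo}\label{thbarrier}
Let $\D$ be a connected diagram and let $0<s\le1/8$. If $R$ is large enough, there is a mean convex domain $W$ such that
$$\Sigma\subset\operatorname{int}W,\qquad W\subset\bigcup_{|t|\le3s}\Sigma_t .$$
The faces of $W$ have positive mean curvature except at finitely many points.
\end{theo}

The boundary of $W$ will have two kinds of faces. The first kind is obtained by letting $t$ depend on the height. We fix a smooth odd function $\gamma$, positive on $(0,\infty)$, such that
\begin{itemize}
\item $\gamma(x)$ is a constant multiple of $\sinh(10x)$ on $[0,2]$;
\item $\gamma(x)e^{x/2}$ is non-decreasing on $[2,\infty)$ and eventually constant;
\item $\int_0^\infty\gamma\le1$.
\end{itemize}
We define
$$\tau(x_3)=s\Big(1+\int_{|x_3|}^\infty\gamma\Big)\in(s,2s],$$
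and we let $W_0$ be the set of points that lie on some $\Sigma_t$ with $|t|\le\tau(x_3)$. Near its boundary on the positive side, $W_0$ is the set $\{G\le0\}$, where
$$G=yP(x_1)-Q(x_2)/y$$
and $P,Q$ are taken at $t=\tau(x_3)$. The negative side is treated in the same way, after exchanging the two sides of $\Sigma$. We set
$$A=P',\quad B=Q',\quad \nu=A^2+B^2,\quad \omega=y+\frac1y,\quad \mu=\frac{|P''|}y+y|Q''|.$$

\begin{prop}\label{propmiddle}
There are absolute constants $c,C>0$ such that, at the points of $\{G=0\}$ that lie over an open rectangle,
$$\Hc(G)\ge\nu\big(c\,s\,\omega^{1/2}-C\omega\mu-C/R\big).$$
\end{prop}

\begin{proof}
A dot denotes the derivative with respect to $x_3$. Set
$$\alpha=\frac{1+A^2}2,\quad\beta=\frac{1+B^2}2,\quad k=\alpha y+\frac\beta y,\quad S=yP+\frac Qy,\quad\kappa=\frac{P''}y-yQ''.$$
Then $\alpha,\beta\in[\frac12,1]$ and $1\le k\le\omega$. By \eqref{eqt}, the gradient of $G$ in the frame $(E_1,E_2,E_3)$ is $(A,-B,T)$, with $T=S-\dot\tau k$. Differentiating \eqref{eqt} gives $\partial_tA=-AP''$ and $\partial_tB=BQ''$. Hence
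\begin{align*}
&E_1A=P''/y,&&E_3A=-\dot\tau AP'',&&E_1T=A(1-\dot\tau P''),\\
&E_2B=yQ'',&&E_3B=\dot\tau BQ'',&&E_2T=B(1-\dot\tau Q''),
\end{align*}
$$E_3T=G-\ddot\tau k-2\dot\tau(\alpha y-\beta/y)+\dot\tau^2(A^2P''y-B^2Q''/y).$$
Since $\Delta G=\kappa+E_3T$, formula \eqref{eqH} becomes
$$\Hc(G)=B^2P''/y-A^2yQ''+T^2\kappa-T(A^2-B^2)+\nu E_3T+2\dot\tau T(A^2P''-B^2Q'').$$

On $\{G=0\}$ we have $S=2yP=2Q/y$. By \eqref{eqp},
\begin{equation}\label{eqS}
SP''=y(A^2-1),\qquad SQ''=\frac{B^2-1}y,\qquad S\kappa=A^2-B^2,\qquad |S|\mu=2-\nu .
\end{equation}
We substitute $T=S-\dot\tau k$ and use \eqref{eqS}. The terms that contain $S$ disappear, and we get $\Hc(G)=\mathcal L+\mathcal E$, where
\begin{align*}
\mathcal L&=-\ddot\tau k\nu-\dot\tau\Big[y\big((4-\alpha)A^2+\alpha B^2\big)-\frac1y\big((4-\beta)B^2+\beta A^2\big)\Big],\\
\mathcal E&=B^2P''/y-A^2yQ''+\dot\tau^2\Big[k^2\kappa+\nu(A^2P''y-B^2Q''/y)-2k(A^2P''-B^2Q'')\Big].
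\end{align*}

To estimate $\mathcal L$ we may assume, by symmetry, that $x_3\ge0$. Then $\dot\tau=-s\gamma$, and
$$\mathcal L\ge s\nu\big[\dot\gamma k+\gamma(\alpha y-4/y)\big].$$
On $[0,2]$ we have $\dot\gamma\ge10\gamma$, so the bracket is at least $\dot\gamma/2$. On $[2,\infty)$ we have $\dot\gamma\ge-\gamma/2$ and $y^2>36$, so the bracket is at least $\gamma(y/4-9/(2y))\ge\gamma y/8$. Therefore $\mathcal L\ge cs\nu\omega^{1/2}$.

To estimate $\mathcal E$, we note that $|\kappa|\le\nu\mu$. This is clear if $\nu\ge1$, and it follows from the last two identities of \eqref{eqS} if $\nu<1$. Moreover $\dot\tau^2\le C/\omega$ and $|P''|+|Q''|\le C/R$. Hence $|\mathcal E|\le C\nu(\omega\mu+1/R)$.
\end{proof}

This estimate is of no use over a bounded interval $J$ when $y$ is very large. There we need faces of a second kind.

\begin{prop}\label{proptop}
Let $f(z)=z+\frac18\sqrt{1+z^2}$. The boundary of the domain $\{x_1\le f(x_2/y)/y\}$ has positive mean curvature.
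\end{prop}

\begin{proof}
Let $z=x_2/y$ and $G=yx_1-f(z)$. The gradient of $G$ is $(1,-f',yx_1+zf')$. On $\{G=0\}$, formula \eqref{eqH} gives
$$\Hc(G)=2f'(ff'-z)-(1+z^2+f^2)f''.$$
Set $\eta=1/8$, $r=\sqrt{1+z^2}$ and $v=r+z^2/r$. Then
$$f'\ge1-\eta,\qquad ff'-z=\eta(v+\eta z)\ge\eta(1-\eta)v,\qquad f''=\eta/r^3,$$
and $1+z^2+f^2\le(1+\eta+\eta^2)rv$. Since $2(1-\eta)^2>1+\eta+\eta^2$, we get $\Hc(G)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbarrier}]
In this proof $s$ is fixed, and $o(1)$ denotes a quantity that tends to $0$ uniformly as $R\to\infty$.

Consider a line $\{x_1=a\}$ of the dilated diagram. After a reflection, we may assume that its positive rectangles lie in $\{x_1>a\}$. The functions $Q$ of the rectangles along this line, at $t=0$, fit together into one function $Q$ on $\R$. The number of vertices on the line is odd, so $Q$ has the same slope $\epsilon=\pm1$ on the two unbounded intervals. This is the only place where the parity condition is used.

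We can therefore choose $L=\lambda R$, with $\lambda\ge1$ depending only on $\D$, so that
\begin{equation}\label{eqQ}
|Q(x_2)-\epsilon x_2|\le L/2
\end{equation}
for each such line, and likewise for the lines $\{x_2=b\}$. We also require that the coordinates $a$ and $b$ of all shifted lines lie in $[-L,L]$. Set $\rho=L+|x_2|$. Then $q\le\rho$ on every shifted rectangle.

In the region $\{y^2>\rho\}$, every point of a tile satisfies $p=q/y^2<1$. By \eqref{eqp}, the part of $\Sigma_t$ in this region consists of one graph $x_1=a+u_t(x_2,y)$ for each line $\{x_1=a\}$. By \eqref{eqp} and \eqref{eqt},
$$u_t=t+Q(x_2)/y^2+O(1/R).$$
Since $y^2>L$, we have $\tau=s+o(1)$ in this region. Near the line, $W_0$ is thus given by $u_{-\tau}\le x_1-a\le u_\tau$, and $u_\tau-u_0=s+o(1)$.

Set $\xi=\epsilon x_2+L$ and
$$w=\frac s2+\frac1y f\Big(\frac\xi y\Big)=\frac s2+\frac{\xi+\frac18\sqrt{\xi^2+y^2}}{y^2}.$$
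The domain $\{x_1\le a+w\}$ is congruent to that of Proposition \ref{proptop}. By \eqref{eqQ} we have $L/2\le\xi-Q\le3L/2$, and so
$$\frac s2+\frac{\rho}{8y^2}-o(1)\le w-u_0\le\frac s2+\frac{2\rho}{y^2}+o(1).$$
For $R$ large we conclude that
\begin{itemize}
\item $w>u_0$ in the whole region;
\item $w>u_\tau$ where $\rho<y^2\le4\rho/3$;
\item $w<u_\tau$ where $y^2\ge8\rho/s$.
\end{itemize}
We remove from $W_0$ the points of this region that lie near the line and satisfy $x_1>a+w$. We do this for every line $\{x_1=a\}$ and for both sides of $\Sigma$. Using $\iota$, we do the same for the lines $\{x_2=b\}$, in the disjoint region $\{y^{-2}>L+|x_1|\}$. Let $W$ be the remaining set. It is closed, and it contains $\Sigma$ in its interior. By the second property above, no new boundary is created along $\{y^2=\rho\}$.

Consider a point of $\partial W_0$ that remains in $W$, and assume by symmetry that $y\ge1$. By the third property, $y^2<8\rho/s$. If $Q''\ne0$ at this point, then $|x_2|\le L$, and hence $y=O(R^{1/2})$. In all cases $\omega^{1/2}\mu=O(R^{-1/4})$. Proposition \ref{propmiddle} now gives
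$$\Hc(G)\ge cs\nu/2$$
for $R$ large. The function $\nu$ vanishes only over the centres of the bounded rectangles. There $|S|$ is of order $R$, so that $\nabla G\ne0$.

It remains to deal with regularity. The remaining part of $\partial W_0$ is smooth except along finitely many compact arcs over the shifted vertices. Near these arcs it is a $C^{1,1}$ graph in the $x_1$-direction, whose mean curvature has a positive lower bound almost everywhere. We mollify this graph near the arcs, using a cut-off function. The graph changes arbitrarily little in $C^1$, and the mean curvature is affine in the second derivatives, so it stays positive. Finally, by Sard's theorem, adding small constants to the functions $w$ makes the two kinds of faces transverse. Then $W$ has all the stated properties.
\end{proof}

\section{Stable minimal surfaces in Sol$_3$}

We now show that the domain $W$ contains a stable minimal surface with the topology of $\Sigma$. Homology is taken with coefficients in $\mathbb Z/2$.

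Let $\D$ be a connected diagram such that $\Sigma(\D)$ is not simply connected. Choose a compact connected subsurface $K\subset\Sigma(\D)$ whose inclusion is a homotopy equivalence. Choose $h$ so large that
\begin{itemize}
\item $K\subset\{|x_3|<h-2\}$;
\item each tile meets $\{|x_3|\le h\}$ in a connected set;
\item $e^{2h}$ exceeds the length of each bounded interval of $\D$.
\end{itemize}
The dilation preserves $x_3$, so $h$ does not depend on $R$. We still write $K$ for the image of $K$ in $\Sigma$.

Let $\Sigma^*$ be the union of $\Sigma\cap\{|x_3|\le h\}$ and of the points of the tiles where $p,q\ge R$. This set is connected. Indeed, if $x_3>h$ and $p\ge R$, then $J$ is a half-line, and moving $x_2$ towards its endpoint we reach $\{x_3=h\}$ inside $\Sigma^*$. The case $x_3<-h$ is symmetric. Outside $\Sigma^*$ we have $|x_3|>h$ and $\min(p,q)<R$, so $|x_3|$ is proper on the closure of $\Sigma\setminus\Sigma^*$. We set $W^*=W\cap\pi^{-1}(\Sigma^*)$.

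\begin{prop}\label{propnoleaf}
A non-empty closed subset of $W$ that is a union of open minimal discs meets $W^*$.
\end{prop}

\begin{proof}
Otherwise, by Proposition \ref{propN}, the function $|x_3|$ is positive and proper on this set. It attains its minimum on a non-empty compact subset of one or two horizontal planes. By the maximum principle this subset is open in these planes, which is impossible.
\end{proof}

\begin{prop}\label{propgraph}
There is $r>0$ such that the following holds if $s$ is small and then $R$ is large. Let $M\subset W$ be a two-sided stable minimal surface, and let $x\in M$ be at distance at least $2$ from $\partial M$. If $\pi(x)$ is within distance $1/2$ of $\Sigma^*$ in $\Sigma$, then near $x$ the surface $M$ is a normal graph, with small $C^1$ norm, over the disc of $\Sigma$ with centre $\pi(x)$ and radius $r$.
\end{prop}

\begin{proof}
Consider the points of $\Sigma$ within distance $1$ of $\Sigma^*$. At such a point, either $|x_3|\le h+1$, or $p,q\ge R/2$ and hence $|S|=2\sqrt{pq}\ge R$. In both cases $\mu\le1$ for $R$ large, by \eqref{eqp} and \eqref{eqS}.

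The function $F=yP-Q/y$ satisfies $|\nabla F|^2=\nu+S^2$, and this is at least $1$ by \eqref{eqS}. Its Hessian on $\Sigma$ is bounded by $C(|\nabla F|+\mu)$. So the second fundamental form of $\Sigma$ is bounded at these points, independently of $R$ and $s$. By Proposition \ref{propN}, the points of $W$ over them are moved by $\pi$ a distance at most $C(h)s$.

By Theorem \ref{thS}, the second fundamental form of $M$ is bounded near $x$. A disc of fixed radius around $x$ in $M$ stays within $C(h)s$ of its image under $\pi$, which is connected and so lies in a single sheet of $\Sigma$. Two surfaces of bounded curvature that are this close on a disc of fixed size have tangent planes at an angle $O(\sqrt s)$. The statement follows.
\end{proof}

We fix such values of $s$ and $R$, and the domain $W$ of Theorem \ref{thbarrier}. Let $B_j$ be the boxes of Proposition \ref{propsurface}, chosen transverse to $\Sigma$ and to $\partial W$. The surface $\Sigma\cap B_j$ is $\pi_1$-injective in $\Nc$, and hence in the component of $W\cap B_j$ that contains it. By Theorem \ref{thHS}, it is isotopic in this component, with fixed boundary, to an embedded stable minimal surface $M_j$. In particular $H_1(M_j)\to H_1(\Nc)$ is an isomorphism. Together with the maximum principle, this gives:

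\begin{quote}
$(*)$ A union of disjoint closed curves in the interior of $M_j$ that is null-homologous in $\Nc$ bounds a compact domain of $M_j$. This domain lies in every box that contains the curves.
\end{quote}

Minimizing in an isotopy class does not by itself give local area bounds. We obtain them from the next proposition.

\begin{prop}\label{propone}
Let $K'\subset\Sigma^*$ be compact. For $j$ large, exactly one of the local graphs of $M_j$ given by Proposition \ref{propgraph} lies over each point of $K'$.
\end{prop}

\begin{proof}
Choose a box $B\subset\{|x_3|\le h-1\}$ that contains the $1/2$-neighbourhood of $K$. Enlarge $K'$ so that it is connected and contains all the points of $\Sigma$ within distance $1/2$ of $B$.

For $j$ large, Proposition \ref{propgraph} shows that the part of $M_j$ over $K'$ is a finite covering of $K'$. It is not empty, because $M_j$ is isotopic to $\Sigma\cap B_j$ with fixed boundary, and so it meets the fibres of $\pi$ over $K'$. Since $M_j$ is embedded, the sheets are ordered by their signed distance to $\Sigma$. The covering is therefore trivial.

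Suppose that there are at least two sheets. Let $\Gamma\subset K$ be a simple closed curve that is non-zero in $H_1(\Sigma)$, and let $\Gamma_1,\Gamma_2$ be its lifts to two different sheets. Then $\Gamma_1\cup\Gamma_2$ is null-homologous in $\Nc$. By $(*)$, it bounds a domain contained in $M_j\cap B$. Now $M_j\cap B$ lies in the union of the sheets, which are compact and disjoint. The part of the domain in the first sheet is thus bounded by $\Gamma_1$ alone. So $\Gamma$ is null-homologous in $\Nc$, a contradiction.
\end{proof}

\begin{theo}\label{thstable}
Let $\D$ be a connected diagram. Then $\Sol$ contains a properly embedded stable minimal surface homeomorphic to $\Sigma(\D)$.
\end{theo}

\begin{proof}
If $\Sigma(\D)$ is simply connected, we take the plane $\{x_3=0\}$. Otherwise we use the surfaces $M_j$ above.

Let $Z\subset W$ be the closed set of points in every neighbourhood of which the areas of the $M_j$ are unbounded, and suppose that $x\in Z$. By Theorem \ref{thS}, along a subsequence, $M_j$ contains an unbounded number of disjoint graphs of fixed size and bounded curvature that pass arbitrarily close to $x$. Being disjoint, they converge to one minimal disc through $x$, and this disc lies in $Z$. By Proposition \ref{propnoleaf}, the set $Z$ meets $W^*$. This contradicts Proposition \ref{propone}. Hence $Z$ is empty.

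The surfaces $M_j$ thus have locally bounded area and curvature. A subsequence converges smoothly, with finite multiplicity, to a properly embedded minimal surface $M\subset W$ without boundary. By Proposition \ref{propone}, the part of $M$ over $\Sigma^*$ is a single graph, of multiplicity one. By Proposition \ref{propnoleaf}, each component of $M$ meets this graph. Therefore $M$ is connected, the convergence has multiplicity one everywhere, and $M$ is stable.

Let $\Sigma$ have genus $g$ and $n$ ends. The surface $M$ contains a copy of $K$, so its genus $g'$ is at least $g$. It meets every fibre of $\pi$, since each fibre is compact and meets $M_j$ for $j$ large. So $\pi:M\to\Sigma$ is proper and onto, and the number $n'$ of ends of $M$ is at least $n$.

Finally, consider a union of disjoint closed curves in $M$ that is null-homologous in $\Nc$. Its lifts to $M_j$ bound domains in a fixed box, by $(*)$, and so it bounds a domain in $M$. Thus $H_1(M)\to H_1(\Nc)$ is injective, and
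$$2g'+n'-1\le2g+n-1 .$$
We conclude that $g'=g$ and $n'=n$.
\end{proof}

Theorem \ref{thstable} and Corollary \ref{cortypes} give the first part of the theorem of the introduction.

\section{Limits of area-minimizing surfaces}

In this last section we minimize area with no constraint on the topology. The barriers of Section 4 still control the limit, and they force it to have handles.

\begin{theo}
For every $g\ge1$, there is a connected, properly embedded, area-minimizing surface in $\Sol$ of genus at least $g$.
\end{theo}

\begin{proof}
Let $m=2g+1$. Consider the checkerboard of type $(m,3)$ with lines $\{x_1=iR\}$, $1\le i\le m$, and $\{x_2=jR\}$, $1\le j\le3$. Set $P=(-1)^{i+1}p_{I_i}$ on $I_i$ and $Q=(-1)^jp_{J_j}$ on $J_j$. Its surface $\Sigma$ is the boundary of $U_0=\{y^2P>Q\}$, and
\begin{equation}\label{eqPQ}
x_1-(m+1)R\le P\le x_1,\qquad -x_2\le Q\le4R-x_2 .
\end{equation}

Let $M_j$ be a least area surface modulo $2$ with boundary $\Sigma\cap\partial B_j$. It lies in $B_j$. Together with $\Sigma\setminus B_j$, it bounds a set $U_j$ that agrees with $U_0$ outside $B_j$. By the compactness and regularity theorems for minimizing boundaries \cite{Gi}, a subsequence converges to a set $U$ that minimizes perimeter in $\Sol$, and $\partial U$ is a smooth properly embedded surface.

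\medskip
\emph{The position of $U$ at large and small heights.} The surface $\{y^2P=b-x_2\}$ is that of a checkerboard of type $(m,1)$. For $R$ large, let $W_b$ be the domain given for it by Theorem \ref{thbarrier}, with $s=1/8$. Set
$$V_b=\{y^2P>b-x_2\}\setminus W_b .$$
These sets are translates of one another, and they leave every compact set as $b\to+\infty$. By \eqref{eqPQ}, $\overline{V_b}\subset U_0$ for $b\ge4R$, so $\overline{V_b}$ avoids $\partial M_j$.

The complement of $V_b$ is mean convex, and no open part of its boundary is minimal. Letting $b$ decrease from $+\infty$ to $4R$, we see from the maximum principle that $V_{4R}$ avoids $M_j$. All its components are unbounded, so $V_{4R}\subset U_j$, and in the limit $V_{4R}\subset U$. In the same way we use the negative side of these surfaces, with $b\le0$. We also use both sides of the surfaces $\{y^2(x_1-a)=Q\}$, with $a\ge(m+1)R$ and with $a\le0$.

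Let $\Omega=[0,(m+1)R]\times[0,4R]$, let $Y>1$, and set $\delta=1+(m+2)R/Y^2$. Each barrier lies between the shifted surfaces $\Sigma_{\pm1}$ of its diagram. By \eqref{eqt}, we obtain the following over $\Omega$:
\begin{itemize}
\item at height $y=Y$, the points with $P>\delta$ are interior to $U$, and those with $P<-\delta$ are exterior to $U$;
\item at height $y=1/Y$, the points with $Q<-\delta$ are interior to $U$, and those with $Q>\delta$ are exterior to $U$.
\end{itemize}
The exceptional set $X\subset\Omega$, where $|P|\le\delta$ or $|Q|\le\delta$, has area $O(R^2/Y^2+R)$. Here and below the constants depend only on $g$.

\medskip
\emph{Vertical segments that avoid $\partial U$.} The rectangle $\Omega$ consists of the squares $(I_i\times J_j)\cap\Omega$, of side $R$. Call a square \emph{black} if $i+j$ is odd and \emph{white} otherwise. Let $\mathcal A$ be the total area of the black squares, and let $\Xi$ be the box over $\Omega$ with $1/Y\le y\le Y$. Inside $\Xi$, replace $U$ by
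$$\{y>1,\ P>0\}\cup\{y<1,\ Q<0\}.$$
The boundary of the new set in $\Xi$ consists of the black squares at height $y=1$, of vertical pieces of total area $O(RY)$, and of pieces of the top and bottom faces that lie over $X$. Since $U$ minimizes perimeter,
$$\operatorname{Area}(\partial U\cap\Xi)\le\mathcal A+O(R^2/Y^2+RY).$$

Over each point of a black square outside $X$, the vertical segment of $\Xi$ joins the interior of $U$ to its exterior, and so it meets $\partial U$. The vertical projection does not increase area. Hence the projection of $\partial U\cap\Xi$ covers an area of only $O(R^2/Y^2+RY)$ in the white squares.

We choose $Y$ large and then $R$ large, so that this area is less than $R^2/8$ and $\delta<R/8$. The concentric square of side $R/2$ in each white square then avoids $X$, and it contains a point whose vertical segment avoids $\partial U$.

\medskip
\emph{The genus.} Over $\Omega$, consider the strips at height $Y$ over the middle halves of the intervals $I_i$, and the strips at height $1/Y$ over the middle halves of the intervals $J_j$. The strips with odd indices, together with the chosen segments over the squares with $i$ and $j$ odd, form a connected set $K_+$ interior to $U$. The even indices give a connected set $K_-$ exterior to $U$.

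For $1\le i\le g$, let $\alpha_i\subset K_+$ be the loop that runs through the strips of $I_{2i-1}$, $J_1$, $I_{2i+1}$ and $J_3$. Let $\beta_i\subset K_-$ be the loop through the strips of $I_{2i-2}$, $J_0$, $I_{2i}$ and $J_2$. Up to isotopy these loops project onto boundaries of rectangles, and at each crossing the strand parallel to the $x_2$-axis passes above the other. So the linking number of $\alpha_i$ and $\beta_k$ is odd if $k\in\{i,i+1\}$, and it is zero otherwise. The linking matrix is thus invertible modulo $2$.

Some component $M$ of $\partial U$ separates $K_+$ from $K_-$. It is area-minimizing, as a component of a minimizing boundary. Let $O_\pm\supset K_\pm$ be its two sides. By the Mayer--Vietoris sequence, $H_1(M)\cong H_1(O_+)\oplus H_1(O_-)$. Let $\alpha_i'$ and $\beta_k'$ be the classes of $H_1(M)$ that correspond to $(\alpha_i,0)$ and $(0,\beta_k)$.

The intersection number of two cycles $c,c'$ of $M$ is $\operatorname{lk}(c_+,c'_-)+\operatorname{lk}(c_-,c'_+)$ modulo $2$, where the subscript indicates the side into which the cycle is pushed. Hence
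$$\alpha_i'\cdot\alpha_k'=\beta_i'\cdot\beta_k'=0,\qquad \alpha_i'\cdot\beta_k'=\operatorname{lk}(\alpha_i,\beta_k).$$
The intersection form of $M$ has rank at least $2g$, so $M$ has genus at least $g$.
\end{proof}

\end{document}
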